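\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ex}{\operatorname{\mathsf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\img}{\operatorname{img}}

\begin{document}

\title{A normal operator for the refinement of homology by a continuous function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous real valued function $f$ on a compact ANR $X$ refines the Betti number $b_r(X)$ to a monic polynomial $P^f_r$ of degree $b_r(X)$. Given a scalar product on $H_r(X)$, we construct a canonical normal operator on $H_r(X)$ with characteristic polynomial $P^f_r$. It depends on $f$ in a Lipschitz way, with a constant polynomial in $b_r(X)$ and independent of the space and of the scalar product. We also prove that no choice of such operators has a Lipschitz constant independent of the Betti number.

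The eigenspaces replace the subspaces proposed by Burghelea, which we show are in general neither mutually orthogonal nor continuous in $f$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact ANR and $f:X\to\R$ a continuous map. Burghelea \cite{B1}, extending joint work with Haller \cite{BH}, attaches to $f$ a configuration $\delta^f_r$ of $b_r(X)$ points of $\C$. They are the zeros of a monic polynomial $P^f_r$, and each of them carries a subquotient $\hat\delta^f_r(z)$ of $H_r(X)$. He compares these data with the eigenvalues and generalized eigenspaces of an endomorphism. When $H_r(X)$ has a scalar product he lifts $\hat\delta^f_r(z)$ to a subspace $\mathbf H_r(z)$ of $H_r(X)$. Theorems 4.1(3) and 4.2(2) of \cite{B1} state that these subspaces are mutually orthogonal and vary continuously with $f$.

This paper turns the comparison into a theorem about an actual operator. Write $N=b_r(X)$. We prove the following.

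\begin{enumerate}
\item There is a canonical normal operator $T^f_r$ on $H_r(X)$ with characteristic polynomial $P^f_r$, whose eigenspaces are canonically isomorphic to the spaces $\hat\delta^f_r(z)$. The eigenspaces equal the $\mathbf H_r(z)$ whenever the latter are mutually orthogonal, cf.\ Theorem \ref{T1}.
\item One has $\|T^f_r-T^g_r\|\le 2^{17}N^{10}\|f-g\|_\infty$ for all continuous $f,g$, cf.\ Theorem \ref{T2}. No tameness, genericity or separation of the points is assumed.
\item The constant has to grow with $N$. For $N=2^n$ there is a finite $2$-complex on which every choice of normal operators with characteristic polynomials $P^f_1$ has Lipschitz constant at least $\sqrt{\log_2N}/(3\pi)$, cf.\ Theorem \ref{T3}.
\item A new construction is necessary. The two statements of \cite{B1} quoted above fail for a finite complex with $b_1=2$, and no other choice of lifts is continuous, cf.\ Theorem \ref{T3}.
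\end{enumerate}

The stability of the points $\delta^f_r$ is well understood and is not affected by item 4. They form part of the extended persistence diagram of \cite{CEH}. The constant $2$ of \cite{B1} can be replaced by $1$, see Usher \cite[Section 2.1]{U}, who works with bases adapted to two filtrations. Less is known about the subspaces. The assertions of \cite{B1} reappear for angle valued maps in \cite{B2}. For filtrations of a simplicial complex, Basu and Cox \cite{BC} attach spaces of harmonic chains to the bars and bound averaged Grassmann distances between them, under a genericity hypothesis. G\"ulen, M\'emoli and Wan \cite{GMW} obtain subspaces by orthogonal M\"obius inversion and prove stability for an edit distance. We know of no earlier continuous orthogonal decomposition indexed by $\delta^f_r$, and of no earlier lower bound as in item 3.

The main difficulty in item 2 is that the images in $H_r(X)$ of a sublevel and of a superlevel can make an arbitrarily small angle, and the estimate must not depend on this angle. We use two known tools. One is the rescaling of a subspace to prescribed coordinate weights, that is, the inverse of the moment map of a torus orbit \cite{Ba}, \cite[Section 4.2]{Fu}. The other is Kato's parallel transport along a path of projections \cite{K}. The idea of bounding the effect of a rescaling by the change of the weights, through monotonicity, appears in Hamilton and Moitra \cite{HM}; see \cite{SV} for related stability estimates. Proposition \ref{Pmoment} is the version needed here.

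\section{Preliminary definitions}

The field $\kappa$ is $\R$ or $\C$. Homology has coefficients in $\kappa$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. When $\kappa=\R$, operators with complex eigenvalues act on the complexification.

\subsection{Pairs of filtrations}\label{Spairs}

Let $V$ be a vector space of dimension $N\geq1$. A \emph{pair of filtrations} $\I$ consists of an increasing right continuous family of subspaces $\I_a$ and a decreasing left continuous family $\I^b$, $a,b\in\R$, each taking both values $0$ and $V$. Any two flags are split by a common basis. Hence there is an \emph{adapted basis} $\mathcal E$ of $V$, with \emph{positions} $z:\mathcal E\to\C$, such that
\begin{equation}\label{Eadapted}
\I_a=\spn\{e\mid \operatorname{Re}z(e)\le a\},\qquad
\I^b=\spn\{e\mid \operatorname{Im}z(e)\ge b\}.
\end{equation}
Conversely, any basis with any positions defines a pair by (\ref{Eadapted}).

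For $z=a+\ii b$ put $\F(z)=\I_a\cap\I^b$. Let $\F'(z)$ be the sum of the spaces $\F(a'+\ii b')$ with $a'\le a$, $b'\ge b$ and $(a',b')\ne(a,b)$. Put
$$\hat\delta(z)=\F(z)/\F'(z),\qquad \delta(z)=\dim\hat\delta(z).$$
The vectors of $\mathcal E$ with position $z$ span a complement of $\F'(z)$ in $\F(z)$, so $\delta(z)$ is their number. Replacing them by a basis of any other complement leaves $\mathcal E$ adapted. If $V$ has a scalar product, $\mathbf H(z)$ denotes the orthogonal complement of $\F'(z)$ in $\F(z)$.

The distance $d(\I,\tilde\I)$ is the least $\epsilon$ such that $\I_a\subseteq\tilde\I_{a+\epsilon}$ and $\I^b\subseteq\tilde\I^{b-\epsilon}$ for all $a,b$, and likewise with $\I$ and $\tilde\I$ exchanged. Two pairs given by the same basis, with positions $z$ and $\tilde z$, are at distance at most $\max_e|z(e)-\tilde z(e)|$.

A \emph{presentation} of $\I$ consists of chains and numbers
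$$0=A_0\subsetneq\dots\subsetneq A_p\subsetneq V,\qquad a_0\le\dots\le a_p,$$
$$0=B_0\subsetneq\dots\subsetneq B_q\subsetneq V,\qquad b_0\ge\dots\ge b_q,$$
such that $\I_a=A_i$ for $a_{i-1}\le a<a_i$ and $\I_a=V$ for $a\ge a_p$, while $\I^b=B_j$ for $b_j<b\le b_{j-1}$ and $\I^b=V$ for $b\le b_q$. Here $a_{-1}=-\infty$ and $b_{-1}=+\infty$. We use the following terms.
\begin{enumerate}
\item The \emph{cuts} are $A_1,\dots,A_p,B_1,\dots,B_q$, regarded as distinct objects. Their number $\ell=p+q$ is at most $2N-2$.
\item The \emph{gap} $g_W$ of a cut $W$ is $a_i-a_{i-1}$ for $W=A_i$ and $b_{j-1}-b_j$ for $W=B_j$. Deleting the cuts with gap $0$ gives the unique \emph{reduced} presentation.
\item The \emph{cells} are the elements $c=(i,j)$ of $\mathcal C=\{0,\dots,p\}\times\{0,\dots,q\}$, ordered componentwise. There are at most $N^2$ of them. We put $z_c=a_i+\ii b_j$.
\end{enumerate}
We choose $\mathcal E$ so that it splits both chains. Each $e\in\mathcal E$ then has a cell $c(e)=(i(e),j(e))$ with
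$$A_i=\spn\{e\mid i(e)<i\},\qquad B_j=\spn\{e\mid j(e)<j\},\qquad z(e)=z_{c(e)}.$$
The number of basis vectors in each cell does not depend on $\mathcal E$.

\subsection{The configurations of a map}

For a compact ANR $X$ the space $H_r(X)$ is finite dimensional, and we assume it is not zero. A continuous map $f$ defines on it the pair $\I(f)$ given by
$$\I_a=\bigcap_{a'>a}\img\big(H_r(f^{-1}(-\infty,a'])\to H_r(X)\big),$$
$$\I^b=\bigcap_{b'<b}\img\big(H_r(f^{-1}[b',\infty))\to H_r(X)\big).$$
The intersections ensure one-sided continuity when the levels of $f$ are wild, and they change nothing for a tame map. The objects of subsection \ref{Spairs} for this pair are those of \cite{B1}. They are written $\delta^f_r$, $\hat\delta^f_r$, $\mathbf H_r(z)$, and $P^f_r(\zeta)=\prod_z(\zeta-z)^{\delta^f_r(z)}$. Inclusions of sublevels and of superlevels give
\begin{equation}\label{Einter}
d(\I(f),\I(g))\le\|f-g\|_\infty .
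\end{equation}

Two \emph{collision topologies} are considered in \cite{B1} on direct sum decompositions of $V$ indexed by finitely many points of $\C$. In both, a decomposition near $V=\bigoplus V_k$, with $V_k$ placed at $z_k$, has its points in small disjoint neighborhoods $U_k$ of the $z_k$. In the \emph{first} topology the sum of its subspaces over $U_k$ must equal $V_k$. In the \emph{second}, used for orthogonal decompositions, this sum must be close to $V_k$ in the Grassmannian.

\subsection{Polyhedra which realize pairs of filtrations}\label{Sreal}

Let $\mathcal V\subset\Z^N\setminus 0$ be a finite set which spans $\kappa^N$. Start with a wedge $Y$ of $N$ circles. For each $v\in\mathcal V$ attach two cylinders $S^1\times[0,1]$ along $S^1\times0$, by a piecewise linear loop in the class $v$. The result $X(\mathcal V)$ is a finite $2$-complex which deformation retracts to $Y$, so its first homology is $\kappa^N$.

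Suppose $\I$ has an adapted basis contained in $\mathcal V$, with positions in the quadrant $\{\operatorname{Re}z<0<\operatorname{Im}z\}$. Put
$$a(v)=\min\{a\mid v\in\I_a\}<0,\qquad b(v)=\max\{b\mid v\in\I^b\}>0.$$
Let $f_\I$ be $0$ on $Y$, and $t\,a(v)$ and $t\,b(v)$ on the two cylinders of $v$, where $t$ is the coordinate in $[0,1]$. This map is tame.

\begin{obs}\label{Oreal}
In degree $1$ one has $\I(f_\I)=\I$. Moreover $\|f_\I-f_{\tilde\I}\|_\infty\le d(\I,\tilde\I)$.
\end{obs}

\begin{proof}
For $a<0$ the sublevel of $f_\I$ consists of one collar, possibly a circle, for each $v$ with $a(v)\le a$. These $v$ span $\I_a$. For $a\ge0$ the sublevel contains $Y$. Superlevels are treated in the same way. Finally, $a(v)$ and $b(v)$ change by at most $d(\I,\tilde\I)$ when $\I$ is replaced by $\tilde\I$.
\end{proof}

Put $v_0=(1,0)$, $v_1=(0,1)$, $v_2=(1,1)$, with indices in $\Z/3$. We denote by $X_n$ the complex $X(\mathcal V)$ for
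$$\mathcal V=\{v_{j_1}\otimes\dots\otimes v_{j_n}\}\subset(\Z^2)^{\otimes n}.$$
Thus $b_1(X_n)=2^n$.

\section{The operator $T$}

In this section $V$ has a scalar product and a presentation of $\I$ is fixed. We place $V$ in a larger space graded by the cells, move it until it becomes a graded subspace, and pull back multiplication by $z_c$.

\subsection{Rescaling}

Let $\mathcal H=\bigoplus_{c\in\mathcal C}V$ be the orthogonal sum of one copy of $V$ for each cell, and let $E_c$ be the projection on the copy $c$. For $c=(i,j)$ let $Q_c$ be the orthogonal projection of $V$ on $(A_i+B_j)^\perp$. Note that $Q_{(0,0)}=1$, and that $Q_ce=0$ unless $c\le c(e)$.

For $\phi\in\R^{\mathcal C}$ consider the injective map
$$\iota_\phi:V\to\mathcal H,\qquad \iota_\phi(v)=(e^{\phi_c/2}Q_cv)_{c}.$$
Put $G_\phi=\iota_\phi^*\iota_\phi=\sum_c e^{\phi_c}Q_c$. The orthogonal projection on the image of $\iota_\phi$ is $K_\phi=\iota_\phi G_\phi^{-1}\iota_\phi^*$. Let $\mathcal Y$ be the closure of the set of all $K_\phi$. It is a compact set of orthogonal projections of rank $N$. Define
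$$\mu:\mathcal Y\to\R^{\mathcal C},\qquad \mu(K)_c=\tr(E_cK).$$

The space $\Lambda^N\mathcal H$ is the orthogonal sum of the spaces $\bigotimes_c\Lambda^{m_c}V$, over $m\in\Z_{\ge0}^{\mathcal C}$ with $\sum m_c=N$. Let $\omega=\sum_m\omega_m$ be the wedge product of the $\iota_0$-images of an orthonormal basis of $V$, decomposed accordingly. Put $\mathcal M=\{m\mid\omega_m\ne0\}$.

\begin{proposition}\label{Pmoment}
The map $\mu$ is a bijection from $\mathcal Y$ to the convex hull of $\mathcal M$, and
$$\|K-K'\|^2\le N^2\,\|\mu(K)-\mu(K')\|_{\ell^1}\qquad\text{for all }K,K'\in\mathcal Y.$$
\end{proposition}

\begin{proof}
One has $\det G_\phi=\sum_m|\omega_m|^2e^{\langle m,\phi\rangle}$. Consider the probability distribution
$$\pi_\phi(m)=|\omega_m|^2e^{\langle m,\phi\rangle}/\det G_\phi$$
on $\mathcal M$. Its mean and covariance are the gradient and the Hessian of $\log\det G_\phi$. The gradient is $(\tr(G_\phi^{-1}e^{\phi_c}Q_c))_c=\mu(K_\phi)$, so $\mu(\mathcal Y)$ lies in the convex hull of $\mathcal M$. For $y$ in the relative interior of this hull, the function $\log\det G_\phi-\langle y,\phi\rangle$ attains its minimum, and there $\mu(K_\phi)=y$. Since $\mathcal Y$ is compact, $\mu$ is onto the hull.

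It remains to prove the inequality, and by continuity we may take $K=K_\phi$ and $K'=K_{\phi'}$. For $S\subseteq\mathcal C$ write $m(S)=\sum_{c\in S}m_c$ and $G_S=\sum_{c\in S}e^{\phi_c}Q_c$, and abbreviate $G_\phi$ to $G$. For $S\subseteq S'$ the Hessian gives
\begin{equation}\label{Ecov}
\operatorname{Cov}(m(S),m(S'))=\tr\big(G^{-1}G_S\,G^{-1}(G-G_{S'})\big)\ge0 .
\end{equation}
This holds at every point of $\R^{\mathcal C}$.

Write $\phi'-\phi=\text{const}+\sum_k\lambda_k1_{S_k}$, with $\lambda_k>0$ and fewer than $N^2$ nested sets $S_k$. Follow the segment $\phi+\tau(\phi'-\phi)$, $0\le\tau\le1$, with a dot for $d/d\tau$. Then
$$\dot\pi(m)=\pi(m)\sum_k\lambda_k\big(m(S_k)-\Ex m(S_k)\big).$$
An integer valued random variable $\xi$ with an independent copy $\xi'$ satisfies
$$\Ex|\xi-\Ex\xi|\le\Ex|\xi-\xi'|\le\Ex(\xi-\xi')^2=2\operatorname{Var}\xi.$$
Using this and then (\ref{Ecov}),
$$\|\dot\pi\|_{\ell^1}\le2\sum_k\lambda_k\operatorname{Var}m(S_k)
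\le2\sum_{k,l}\lambda_l\operatorname{Cov}(m(S_k),m(S_l))
=2\sum_k\frac{d}{d\tau}\Ex m(S_k).$$
The vectors $\mu(K)$ and $\mu(K')$ have the same total mass, so their masses on $S_k$ differ by at most half their $\ell^1$ distance. Integration gives
$$\|\pi_\phi-\pi_{\phi'}\|_{\ell^1}\le N^2\|\mu(K)-\mu(K')\|_{\ell^1}.$$

The top exterior power of $\img K_\phi$ is spanned by the unit vector $\sum_m\sqrt{\pi_\phi(m)}\,\omega_m/|\omega_m|$. Hence the product of the cosines of the principal angles between $\img K$ and $\img K'$ is $\gamma=\sum_m\sqrt{\pi_\phi(m)\pi_{\phi'}(m)}$. The norm $\|K-K'\|$ is the sine of the largest of these angles. Therefore
$$\|K-K'\|^2\le1-\gamma^2\le2-2\gamma=\sum_m\big(\sqrt{\pi_\phi(m)}-\sqrt{\pi_{\phi'}(m)}\big)^2\le\|\pi_\phi-\pi_{\phi'}\|_{\ell^1}.\qedhere$$
\end{proof}

\begin{obs}\label{Oweights}
If a cell $c_e\le c(e)$ is chosen for each $e\in\mathcal E$, then $m=\sum_e1_{c_e}$ belongs to $\mathcal M$.
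\end{obs}

\begin{proof}
Let $(e^*)$ be the dual basis. The form $e^*$ vanishes on $A_i+B_j$ for $(i,j)=c_e$, so $e^*Q_{c_e}=e^*$. Let $\tilde e^*$ be the linear form on $\mathcal H$ which applies $e^*$ to the copy $c_e$. Then $\tilde e^*\iota_0=e^*$, so $\bigwedge_e\tilde e^*$ does not vanish on $\omega$. It vanishes on all $\omega_{m'}$ with $m'\ne m$.
\end{proof}

\subsection{A cube of projections}

Let $s\in[0,1]^{\ell}$, with coordinates indexed by the cuts. Select each cut $W$ independently with probability $s_W$. For $e\in\mathcal E$ let $c_e=(i,j)$, where $i$ is the largest index $\le i(e)$ such that $i=0$ or $A_i$ is selected, and $j$ is defined likewise from the $B_j$. Put
$$\bar m(s)=\Ex\sum_e1_{c_e}.$$
This vector does not depend on $\mathcal E$. By Observation \ref{Oweights} and Proposition \ref{Pmoment} there is a unique $K(s)\in\mathcal Y$ with $\mu(K(s))=\bar m(s)$. The selections for $s$ and $s'$ can be coupled so that they differ with probability at most $\|s-s'\|_{\ell^1}$. Hence
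\begin{equation}\label{Eholder}
\|K(s)-K(s')\|^2\le2N^3\|s-s'\|_{\ell^1}.
\end{equation}

For $W=A_i$ put $E_W=\sum_{i'\ge i,\,j}E_{(i',j)}$, and for $W=B_j$ put $E_W=\sum_{i,\,j'\ge j}E_{(i,j')}$. Let $V_c$ be the span of the $e$ with $c(e)=c$.

\begin{proposition}\label{Pcube}\
\begin{enumerate}
\item If $s_W=0$, then $K(s)$ is the projection constructed from the chains with $W$ deleted, extended by zero on the deleted cells.
\item If $s_W=1$, then $K(s)$ commutes with $E_W$.
\item The image of $K(0,\dots,0)$ is the copy $(0,0)$ of $V$. The image of $K(1,\dots,1)$ is $\bigoplus_cQ_c(V_c)$, with the summand $Q_c(V_c)$ placed in the copy $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1. Letting $\phi_c\to-\infty$ on the deleted cells shows that the set $\mathcal Y$ of the shorter chains is contained in $\mathcal Y$. The two vectors $\bar m(s)$ agree, and $\mu$ is injective.

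Item 2. The map $E_W\iota_\phi$ vanishes on $W$. So $KE_WK$ has rank at most $N-\dim W$ for $K=K_\phi$, and then for all $K\in\mathcal Y$. If $s_W=1$ and $K=K(s)$, its trace is $N-\dim W$. A positive contraction whose trace is at least its rank is a projection. Thus $\img K$ has a basis of vectors $v$ with $\|E_Wv\|=\|v\|$ or $E_Wv=0$, and is invariant under $E_W$.

Item 3. The first statement holds because $\bar m(0)=N1_{(0,0)}$. For the second take $\phi_{(i,j)}=\tau(i+j)$ with $\tau\to\infty$. Then $e^{-\phi_{c(e)}/2}\iota_\phi(e)$ tends to $Q_{c(e)}e$, placed in the copy $c(e)$. These limits are linearly independent, since $Q_c$ is injective on $V_c$. The projection on their span lies in $\mathcal Y$, and its image under $\mu$ is $\bar m(1,\dots,1)$.
\end{proof}

We next smooth $K(s)$ while keeping these properties. Fix once and for all a smooth probability density, bounded by $2$, with compact support in $(0,1)$. Let the $\xi_W$ be independent random variables with this density. Put $R=64N^4$. For $u\in[0,\infty)^\ell$ define
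$$s_W(u)=\min\big(1,\lfloor Ru_W+\xi_W\rfloor/R\big),\qquad \bar K(u)=\Ex K(s(u)).$$
The map $\bar K$ is smooth and $0\le\bar K\le1$. For fixed $u$, any two values of $s(u)$ are at $\ell^1$ distance at most $2N/R$. By (\ref{Eholder}), $\bar K(u)$ is within $1/4$ of a projection of rank $N$. So it has $N$ eigenvalues in $[3/4,1]$ and the others in $[0,1/4]$. Let $P(u)$ be its spectral projection for $[3/4,1]$, and write $\partial_W=\partial/\partial u_W$.

\begin{proposition}\label{Psmooth}
The map $P$ is smooth and has the following properties.
\begin{enumerate}
\item If $u_W=0$, then $P(u)$ is the projection constructed with $W$ deleted.
\item If $u_W\ge1$, then $P(u)$ commutes with $E_W$, and $\partial_WP(u)=0$.
\item $P(0)=K(0,\dots,0)$, and $P(u)=K(1,\dots,1)$ if all $u_W\ge1$.
\item $\|\partial_WP\|\le\Lambda$ for all $W$, where $\Lambda^2=2^{11}N^7$.
\end{enumerate}
\end{proposition}

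\begin{proof}
One has $s_W(u)=0$ if $u_W=0$, and $s_W(u)=1$ if $u_W\ge1$. Also $R$ depends only on $N$. So items 1--3 follow from Proposition \ref{Pcube}.

As $u_W$ grows, probability passes from one value of $s_W$ to the next at rate at most $2R$. Consecutive values differ by $1/R$, so (\ref{Eholder}) gives $\|\partial_W\bar K\|\le2R\sqrt{2N^3/R}$. The derivative $\partial_WP$ is off-diagonal with respect to $P$, and has the norm of its block $\Xi=(1-P)(\partial_WP)P$. Differentiating $[\bar K,P]=0$ gives
$$\Xi\bar K-\bar K\Xi=(1-P)(\partial_W\bar K)P.$$
The left side has norm at least $\frac34\|\Xi\|-\frac14\|\Xi\|$. Hence $\|\partial_WP\|\le4\sqrt{2N^3R}=\Lambda$.
\end{proof}

\subsection{Parallel transport}

Let $g=(g_W)$ be the vector of gaps and put $P_t=P(tg)$ for $t\ge0$. Define $J_t:V\to\mathcal H$ by Kato's equation
$$\partial_tJ_t=[\partial_tP_t,P_t]J_t,$$
with $J_0$ the inclusion of the copy $(0,0)$. Then $J_t$ is an isometry onto $\img P_t$, and
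\begin{equation}\label{Ekato}
\partial_tJ_t=(\partial_tP_t)J_t,\qquad J_t^*\partial_tJ_t=0.
\end{equation}
For large $t$ the projection $P_t$ is constant, and so is $J_t$. Call its final value $J_\infty$. Put
\begin{equation}\label{EZ}
Z=\sum_cz_cE_c=z_{(0,0)}+\sum_{i\geq1}g_{A_i}E_{A_i}-\ii\sum_{j\ge1}g_{B_j}E_{B_j}.
\end{equation}

\begin{definition}
$T(\I)=J_\infty^*ZJ_\infty$.
\end{definition}

By Proposition \ref{Psmooth}(1) and (\ref{EZ}), deleting a cut with gap $0$ does not change $T$. So $T$ does not depend on the presentation.

The path $P_t$ separates the large gaps first. To express this, let $Z_t$ be the right side of (\ref{EZ}) with the sums restricted to the cuts with $tg_W>1$, and put $T_t=J_t^*Z_tJ_t$.

\begin{obs}\label{Oscale}
For $t>0$ one has $\|Z-Z_t\|\le\ell/t$ and $\|T-T_t\|\le\ell/t$. For fixed chains, $T$ is a continuous function of the numbers $a_i,b_j$, including where gaps vanish.
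\end{obs}

\begin{proof}
The first bound is clear. For $t'\ge t$ the operator $Z_t$ commutes with $P_{t'}$. By (\ref{Ekato}), $J_{t'}^*Z_tJ_{t'}$ is then independent of $t'\geq t$. Thus $T_t=J_\infty^*Z_tJ_\infty$, which gives the second bound. It follows that $\|T-J_t^*ZJ_t\|\le2\ell/t$. So $T$ is a uniform limit of continuous functions of the $a_i,b_j$.
\end{proof}

\section{The main results}

In the first two theorems $X$ is a compact ANR, $H_r(X)$ has an arbitrary scalar product, $N=b_r(X)$, and $T^f_r=T(\I(f))$.

\begin{theorem}[Spectral realization]\label{T1}
Let $f:X\to\R$ be continuous.
\begin{enumerate}
\item There is an orthogonal decomposition $H_r(X)=\bigoplus_z\mathbf L^f_r(z)$ with $\dim\mathbf L^f_r(z)=\delta^f_r(z)$, such that $T^f_r$ acts on $\mathbf L^f_r(z)$ as multiplication by $z$. In particular $T^f_r$ is normal, with characteristic polynomial $P^f_r$.
\item There are canonical isomorphisms $\hat\delta^f_r(z)\to\mathbf L^f_r(z)$. These isomorphisms and $T^f_r$ depend only on the scalar product and on $\I(f)$, and are natural for isometries which preserve the filtrations.
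\item If the spaces $\mathbf H_r(z)$ are mutually orthogonal, then $\mathbf L^f_r(z)=\mathbf H_r(z)$ for all $z$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability]\label{T2}
For all continuous $f,g:X\to\R$,
$$\|T^f_r-T^g_r\|\le2^{17}N^{10}\,\|f-g\|_\infty .$$
In particular $f\mapsto\mathbf L^f_r$ is continuous for the second collision topology.
\end{theorem}

\begin{theorem}[Obstructions]\label{T3}
Let $X_n$ be the complex of subsection \ref{Sreal}, with any scalar product on $H_1(X_n)$.
\begin{enumerate}
\item There is a tame map on $X_1$ whose spaces $\mathbf H_1(z)$ are not mutually orthogonal.
\item On $X_1$, no choice of complements of $\F'(z)$ in $\F(z)$ is continuous in $f$, even if the subspaces are only required to vary continuously in the Grassmannian.
\item On $X_1$, no choice of decompositions of $H_1(X_1)$ with dimensions $\delta^f_1$ is continuous in $f$ for the first collision topology.
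\item Suppose each continuous $f:X_n\to\R$ is assigned a normal operator $S^f$ on $H_1(X_n)$ with characteristic polynomial $P^f_1$, and that $\|S^f-S^g\|\le C\|f-g\|_\infty$ for all $f,g$. Then
$$C\ge\frac{\sqrt n}{3\pi}=\frac{\sqrt{\log_2b_1(X_n)}}{3\pi}.$$
\end{enumerate}
\end{theorem}

Theorem \ref{T1}(1) and the last sentence of Theorem \ref{T2} are corrected forms of Theorems 4.1(3) and 4.2(2) of \cite{B1}. By Theorem \ref{T3}(2) and (3), one can retain neither the inclusion of the subspaces in $\F(z)$ nor the first topology. The argument of \cite{B1} gives the orthogonality of $\mathbf H_r(a+\ii b)$ and $\mathbf H_r(a'+\ii b')$ for distinct points with $(a-a')(b-b')\le0$, and it is the other pairs which cause the failure. Note that Theorem \ref{T3}(4) assumes no naturality of $S^f$.

\subsection{Proof of Theorem \ref{T1}}

Use the reduced presentation, for which the $z_c$ are distinct. By Propositions \ref{Pcube}(3) and \ref{Psmooth}(3), $J_\infty$ is an isometry of $V=H_r(X)$ onto $\bigoplus_cQ_c(V_c)$. Let $\mathbf L^f_r(z_c)$ be the preimage of the summand $Q_c(V_c)$. Since $Z$ acts on this summand by $z_c$, item 1 follows.

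One has $\F(z_c)=\F'(z_c)\oplus V_c$. The map $Q_c$ vanishes on $\F'(z_c)$ and is injective on $V_c$. So it induces an isomorphism from $\hat\delta^f_r(z_c)$ to $Q_c(V_c)=Q_c(\F(z_c))$, which we compose with $J_\infty^*$. Neither this map nor $T$ depends on the basis $\mathcal E$. This proves item 2.

For item 3 take for $\mathcal E$ a union of orthonormal bases of the spaces $\mathbf H_r(z)$. Let $p_e$ be the orthogonal projection on $\kappa e$, acting on each copy of $V$. It commutes with all $Q_c$, hence with all elements of $\mathcal Y$, with $P_t$ and with $J_t$. So $J_\infty e$ lies in $\img p_e\cap\img K(1,\dots,1)$. This is the line through $e$ in the copy $c(e)$, and therefore $Te=z(e)e$.
\qed

\subsection{Stability (Proof of Theorem \ref{T2})}

By (\ref{Einter}) it suffices to show that $\|T(\I)-T(\tilde\I)\|\le2^{17}N^{10}\epsilon$, where $\epsilon=d(\I,\tilde\I)$.

Choose a basis which splits both increasing filtrations. The levels at which a basis vector enters them differ by at most $\epsilon$. Interpolate these levels linearly, with parameter $\lambda\in[0,1]$. Do the same for the two decreasing filtrations, with another basis. We obtain a path of pairs from $\I$ to $\tilde\I$.

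Divide $[0,1]$ into finitely many intervals, inside each of which the order of the levels does not change. On each closed interval the path has a presentation with fixed chains. The numbers $a_i,b_j$ are affine in $\lambda$, with slopes at most $\epsilon$ in absolute value, and all gaps are positive in the interior. By Observation \ref{Oscale}, $T$ is continuous on the closed interval. So it is enough to bound $\partial_\lambda T$ in the interior.

There we have $|\partial_\lambda g_W|\le2\epsilon$ and $\|\partial_\lambda Z\|\le\sqrt2\,\epsilon$. Proposition \ref{Psmooth}(2) and (4) give
\begin{equation}\label{Espeed}
\|\partial_\lambda P_t\|\le2\ell\Lambda\epsilon t,\qquad
\int_0^\infty\|\partial_tP_t\|\,dt\le\sum_W\int_0^{1/g_W}g_W\Lambda\,dt=\ell\Lambda .
\end{equation}

Put $\Omega_t=J_t^*\partial_\lambda J_t$. This operator is skew-adjoint and $\Omega_0=0$. Differentiating $P_tJ_t=J_t$ gives $(1-P_t)\partial_\lambda J_t=(\partial_\lambda P_t)J_t$. Together with (\ref{Ekato}) this yields
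$$\partial_t\Omega_t=(\partial_tJ_t)^*\partial_\lambda J_t-(\partial_\lambda J_t)^*\partial_tJ_t
=J_t^*[\partial_tP_t,\partial_\lambda P_t]J_t=:\Theta_t .$$
For large $t$ the projection $P_t=K(1,\dots,1)$ does not depend on $\lambda$, so $\partial_\lambda J_\infty=J_\infty\Omega_\infty$. Therefore
\begin{equation}\label{Evar}
\partial_\lambda T=J_\infty^*(\partial_\lambda Z)J_\infty+\int_0^\infty[T,\Theta_t]\,dt .
\end{equation}

Fix $(t,\lambda)$ with $t>0$. The conditions $tg_W>1$ are open, so the operator $Z_t$ commutes with the projections at all nearby values of the two parameters. Hence it commutes with $P_t$, $\partial_tP_t$ and $\partial_\lambda P_t$. Since $J_tJ_t^*=P_t$, it follows that $[T_t,\Theta_t]=0$. By Observation \ref{Oscale} and (\ref{Espeed}),
$$\|[T,\Theta_t]\|=\|[T-T_t,\Theta_t]\|
\le\frac{2\ell}{t}\cdot2\|\partial_tP_t\|\,\|\partial_\lambda P_t\|
\le8\ell^2\Lambda\epsilon\,\|\partial_tP_t\| .$$
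Inserting this in (\ref{Evar}) we obtain
$$\|\partial_\lambda T\|\le(\sqrt2+8\ell^3\Lambda^2)\,\epsilon
\le\big(\sqrt2+2^{17}(N-1)^3N^7\big)\epsilon\le2^{17}N^{10}\epsilon .$$

Finally, the sum of the spaces $\mathbf L^g_r(z)$ over a small disc around an eigenvalue of $T^f_r$ is the image of a Riesz projection of $T^g_r$. This projection is continuous at $g=f$, which proves the last statement.
\qed

\subsection{Obstructions (Proof of Theorem \ref{T3})}

Put $z_*=-3+3\ii$. A basis in $\mathcal V$, with positions at distance less than $3$ from $z_*$, defines a pair of filtrations. By Observation \ref{Oreal} it then defines a map on $X_n$.

\medskip\noindent\textbf{Items 1, 2 and 3.}
For $j\in\Z/3$ and $\theta\in[0,\pi]$ let $f_{j,\theta}$ be the map on $X_1$ given by $v_j$ at $z_*-e^{\ii\theta}$ and $v_{j+1}$ at $z_*+e^{\ii\theta}$.

For $0<\theta<\pi/2$ the spaces $\F(z)$ at these two points are $\kappa v_j$ and $\kappa v_{j+1}$, and the spaces $\F'(z)$ are zero. Three lines in a plane cannot be pairwise orthogonal, which proves item 1.

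For $\theta=0$ the pair of filtrations depends only on the line placed at $z_*-1$. So $f_{0,\theta}$ has the same limit, as $\theta\to0$, as the map given by $v_0$ at $z_*-e^{\ii\theta}$ and $v_2$ at $z_*+e^{\ii\theta}$. A continuous choice of complements would place both $\kappa v_1$ and $\kappa v_2$ at $z_*+1$ for the limit map. This proves item 2.

For the same reason $f_{j,\pi}=f_{j+1,0}$. The three paths thus form a loop, along which the two points stay distinct and turn by $3\pi$. So the loop exchanges them. Continuity for the first topology would keep the line carried by each moving point constant, and the two lines would coincide. This proves item 3.

\medskip\noindent\textbf{Item 4.}
We nest this loop at $n$ scales. Each scale forces a rotation of eigenvectors, and the $n$ rotations add in the square mean. Let $N=2^n$ and let $\eta>0$ be small. The constants in $O(\cdot)$ depend only on $n$ and $C$.

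\emph{Step 1: a random map.}
A \emph{node} is a binary word $\nu$ of length $k<n$, and a \emph{leaf} is a binary word $x=x_1\dots x_n$. Write $x\succ\nu$ if $x$ begins with $\nu$, and put $x|k=x_1\dots x_k$. Choose, independently and uniformly, $j_\nu\in\Z/3$ and $\theta_\nu\in[0,\pi]$ for each node, and $\xi_x$ in the disc $\{|\xi|\le\eta^n\}$ for each leaf. Put
$$e_x=\bigotimes_{k=0}^{n-1}v_{j_{x|k}+x_{k+1}},\qquad
z_x=z_*+\sum_{k=0}^{n-1}(2x_{k+1}-1)\,\eta^ke^{\ii\theta_{x|k}}+\xi_x .$$
For a word $\nu$ of length $k$, the $e_x$ with $x\succ\nu$ have the same first $k$ factors, with product $e_\nu$. By descending induction on $k$ they form a basis of $e_\nu\otimes(\kappa^2)^{\otimes(n-k)}$. In particular $(e_x)$ is a basis of $H_1(X_n)$. If the longest common initial word of $x\ne y$ has length $k$, then
\begin{equation}\label{Edist}
|z_x-z_y|=(2+O(\eta))\,\eta^k .
\end{equation}

Let $S$ be the operator assigned to the map given by the basis $(e_x)$ with positions $(z_x)$. Its eigenvalues $z_x$ are simple. Let $u_x$ be unit eigenvectors and $p_x$ the eigenprojections. For fixed $(j_\nu)$, the operator $S$ is a Lipschitz function of $z=(z_x)$ in an open subset of $\C^N$, with constant $C$ for the norm $\max_x|z_x|$. The law of $z$ is absolutely continuous. By Rademacher's theorem, $S$ is almost surely differentiable at $z$. Its derivative $h\mapsto D(h)$ is $\R$-linear and satisfies $\|D(h)\|\le C\max_x|h_x|$.

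\emph{Step 2: an upper bound.}
For a node $\nu$ and $\sigma\in\{0,1\}$ let $h_{\nu\sigma}\in\C^N$ equal $(2\sigma-1)\ii e^{\ii\theta_\nu}$ on the leaves $x\succ\nu\sigma$ and $0$ on the others. Put
$$q_\nu=\sum_{x\succ\nu0}\|D(h_{\nu1})u_x\|^2+\sum_{x\succ\nu1}\|D(h_{\nu0})u_x\|^2 .$$
A given leaf $x$ occurs in $n$ of the sums $q_\nu$, with $n$ directions $h^{(1)},\dots,h^{(n)}$ whose supports are disjoint. So $\|D(\sum_k\pm h^{(k)})u_x\|\le C$ for all choices of signs. Averaging the square over the signs gives $\sum_k\|D(h^{(k)})u_x\|^2\le C^2$. Hence, almost surely,
\begin{equation}\label{Eupper}
\sum_\nu q_\nu\le NC^2 .
\end{equation}

\emph{Step 3: $q_\nu$ bounds a speed.}
Put $D_{yx}(h)=\langle D(h)u_x,u_y\rangle$. Let $dp_x$ be the derivative of $p_x$ in the direction $h$. The operator $A=\sum_x(dp_x)p_x$ is skew-adjoint and $dp_x=[A,p_x]$. Therefore
$$D_{yx}(h)=(z_x-z_y)\langle Au_x,u_y\rangle\quad\text{for }x\ne y,$$
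and in particular $|D_{yx}(h)|=|D_{xy}(h)|$.

Let $\nu$ have length $k$ and put $\Pi_\sigma=\sum_{x\succ\nu\sigma}p_x$. One has $\partial z/\partial\theta_\nu=\eta^kh$ with $h=h_{\nu0}+h_{\nu1}$. By (\ref{Edist}),
$$\Big\|\frac{\partial\Pi_0}{\partial\theta_\nu}\Big\|_2^2
=2\sum_{x\succ\nu0,\ y\not\succ\nu0}\frac{\eta^{2k}|D_{yx}(h)|^2}{|z_x-z_y|^2}
=\frac12\sum_{x\succ\nu0,\ y\succ\nu1}|D_{yx}(h)|^2+O(\eta).$$
The same final expression holds for $\Pi_1$. Since $|D_{yx}(h)|^2\le2|D_{yx}(h_{\nu1})|^2+2|D_{xy}(h_{\nu0})|^2$, we get
\begin{equation}\label{Eq}
\|\partial\Pi_\sigma/\partial\theta_\nu\|_2^2\le q_\nu+O(\eta),\qquad\sigma=0,1.
\end{equation}

\emph{Step 4: the exchange forces motion.}
Fix all parameters except $(j_\nu,\theta_\nu)$, and put
$$w=z_*+\sum_{l<k}(2\nu_{l+1}-1)\eta^le^{\ii\theta_{\nu|l}}.$$
Compare the values $(j,\pi)$ and $(j+1,0)$ of $(j_\nu,\theta_\nu)$. In both cases each position $z_x$ with $x\succ\nu$ lies within $O(\eta^{k+1})$ of one of the points $w\pm\eta^k$. Move it to that point. The two resulting pairs of filtrations are equal. Indeed, on $e_\nu\otimes(\kappa^2)^{\otimes(n-k)}$ each is determined by the subspace placed at $w-\eta^k$, which is $e_\nu\otimes v_{j+1}\otimes(\kappa^2)^{\otimes(n-k-1)}$ in both cases. The other basis vectors and their positions agree.

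By Observation \ref{Oreal} the two operators $S$ differ by $O(\eta^{k+1})$. Their Riesz projections for the circles of radius $\eta^k$ around $w\pm\eta^k$ then differ by $O(\eta)$. This means that
$$\Pi_\sigma(j,\pi)=\Pi_{1-\sigma}(j+1,0)+O(\eta).$$
So the three Lipschitz paths $\Pi_0(0,\cdot)$, $\Pi_1(1,\cdot)$, $\Pi_0(2,\cdot)$ lead from $\Pi_0(0,0)$ to $\Pi_1(0,0)$, up to three jumps of size $O(\eta)$. These two projections have orthogonal images of dimension $2^{n-k-1}$. Their Hilbert--Schmidt distance is $2^{(n-k)/2}$, so the total length of the paths is at least $2^{(n-k)/2}-O(\eta)$.

By Fubini's theorem, for almost all values of the fixed parameters, (\ref{Eq}) holds almost everywhere on the three paths. Their total parameter length is $3\pi$. The Cauchy--Schwarz inequality, followed by averaging over the fixed parameters, gives
$$\Ex q_\nu\ge\frac{2^{n-k}}{9\pi^2}-O(\eta).$$
There are $2^k$ nodes of each length $k<n$. Summing over the nodes and using (\ref{Eupper}) yields
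$$NC^2\ge \frac{nN}{9\pi^2}-O(\eta).$$
Letting $\eta\to0$ proves item 4.
\qed

\subsection{Comments}

1. Theorem \ref{T3} also holds on closed oriented smooth manifolds, in particular for the scalar product given by harmonic forms. Embed $X_n$ in $\R^5$ and let $M$ be the double of a smooth regular neighborhood. Then $M$ retracts to $X_n$. Since the codimension is $3$, the retraction is an isomorphism on $H_1$. Composition with it preserves both $\I(f)$ and $\|f-g\|_\infty$.

2. On finite complexes and compact Hilbert cube manifolds, $\delta^f_r$ has only simple points for an open dense set of maps \cite[Theorem 4.1(4)]{B1}. For these maps $T^f_r$ splits $H_r(X)$ into orthogonal lines. This genericity does not extend to all compact ANRs. Luba\'nski \cite{L} constructed a compact ANR $X\subset\R^3$ which is the common boundary of three regions. Alexander duality identifies $H_2(X)$ with the locally constant functions on $S^3\setminus X$, modulo constants. Let $V_0$ be the subspace, of codimension $2$, of the functions which take the same value on the three regions. A proper closed subset of $X$ does not separate these regions, so the image of its homology lies in $V_0$. Hence, for any $f$, every vector of an adapted basis whose position is not $\max f+\ii\min f$ lies in $V_0$. Thus $\delta^f_2(\max f+\ii\min f)\ge2$ for every continuous $f$.

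3. The best Lipschitz constant valid for all spaces with Betti number $N$ is finite, at most polynomial in $N$, and unbounded. We have not determined its order of growth between $\sqrt{\log N}$ and $N^{10}$. We also make no claim that Poincar\'e duality intertwines $T^f_r$ with $T^f_{n-r}$ on an $n$-manifold, or that the construction extends to the angle valued maps of \cite{B2}.

\end{document}
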